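\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{lemma}{Lemma}[part]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\renewcommand{\thelemma}{\arabic{part}.\arabic{lemma}}

\newcommand{\defs}{\stackrel{\mathrm{def}}{=}}
\newcommand{\RR}{\mathbb{R}}

\title{Hamiltonian Cycles in Lattice Quotients of the Weak Order of Type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cover graphs of lattice quotients of the weak order include the graphs of permutahedra, hypercubes and generalized associahedra. In this article, we prove that every lattice quotient of the weak order of type $D$ with at least three elements has a Hamiltonian cycle in its cover graph. We decompose the quotient into columns over a quotient of smaller rank. Since the arrangement of type $D$ is not supersolvable, some columns fail to be paths, and we show that their surplus vertices form quotients of type $A$. We then resolve the parity obstruction to closing a zigzag path by studying how the columns change across walls.
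\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The weak order on a finite Coxeter group is a lattice, and many familiar flip graphs are cover graphs of its lattice quotients. Among them are the graphs of hypercubes, of generalized associahedra~\cite{reading06}, and of the quotientopes of Pilaud and Santos~\cite{pilaud19}. A Hamiltonian cycle in such a graph is a cyclic Gray code for the underlying objects; see~\cite{muetze23} for a survey.

Such cycles are classical for particular quotients. Conway, Sloane and Wilks~\cite{conway89} constructed them for the weak order itself in every type, and Lucas~\cite{lucas87} and Hurtado and Noy~\cite{hurtado99} did so for the Tamari lattice. For \emph{arbitrary} congruences, Hoang and M\"utze~\cite{hoang21} obtained Hamiltonian paths in type $A$. Brenner, Cardinal, McConville, Merino and M\"utze~\cite{brenner25} extended this to supersolvable arrangements, which include type $B$. The existence of Hamiltonian cycles is recorded as an open problem in~\cite{pilaud23}, already for type $A$. The arrangement of type $D_n$ is not supersolvable for $n\geq 4$, and we know of no published result that covers all of its quotients.

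In this article, we settle the question for type $D$.

\begin{maintheorem}\label{thm:type_d}
For $n\geq 2$, the cover graph of every lattice quotient of the weak order of type $D_n$ with at least three elements has a Hamiltonian cycle.
\end{maintheorem}

Quotients of type $A$ and direct products appear in the course of the induction, so that we actually prove the following statement.

\begin{maintheorem}\label{thm:general}
Let $W$ be a finite Coxeter group whose irreducible components are of type $A$ or $D$. The cover graph of every lattice quotient of the weak order on $W$ is a single vertex, is a single edge, or has a Hamiltonian cycle.
\end{maintheorem}

Our starting point is the zigzag method of~\cite{hurtado99,hartung22,hoang21,brenner25}. Forgetting the last coordinate maps a quotient $L$ onto a quotient $L'$ of smaller rank. If the fibers are paths, then one follows a Hamiltonian cycle of $L'$ and traverses them in alternating directions. We have to overcome two obstacles.

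The first one is particular to type $D$: a fiber may contain a $4$-cycle, so that the zigzag misses one of its vertices. We show that the missed vertices form copies of quotients of type $A$, each of which can be spliced in unless it is a single vertex. This exception occurs only for $D_4$, where triality removes it.

The second obstacle is that the zigzag does not close up when $L'$ has odd cardinality. Backman, Hoang and Poliakova~\cite{backman26} deal with this for associahedra and $2$-associahedra by rerouting the zigzag in two consecutive fibers. We instead leave out almost all of one fiber and distribute its edges among the neighboring fibers. For some congruences we replace the zigzag by many short cycles. These are joined along $4$-cycles, a standard device that is used for instance in~\cite{conway89,manneville15}.

The article has two parts. Part~\ref{part:columns} describes the fibers, which we call columns, and Part~\ref{part:lifting} constructs the cycles. The facts on lattice congruences that we need are collected in Appendix~\ref{sec:background}.

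\part{Columns in Lattice Quotients}\label{part:columns}

In this part, we decompose a lattice quotient into columns, and we determine how neighboring columns are attached to each other.

\section{The Weak Order in Types $A$ and $D$}

We view the weak order as an order on the chambers of a hyperplane arrangement in $\RR^n$. In type $A_{n-1}$ the \emph{labels} are $1,2,\ldots,n$. In type $D_n$ they are $\pm1,\pm2,\ldots,\pm n$, and we set $x_{-i}\defs-x_i$. We treat both types at once; in type $A$, everything that is said about negative labels should be ignored.

The arrangement consists of the hyperplanes
\[
H_{k,l}\defs\{x\in\RR^n\mid x_k=x_l\}
\]
for labels $k<l$ with $k\neq-l$. In type $D$ every hyperplane has two names, because $H_{k,l}=H_{-l,-k}$. We say that $H_{k,l}$ \emph{involves} the labels $\pm k$ and $\pm l$.

The \emph{base chamber} $e$ is the one in which $x_k<x_l$ for all these pairs. Its walls lie on the \emph{simple} hyperplanes, which are the $H_{i,i+1}$ for $1\leq i<n$ and, in type $D$, also $H_{-1,2}$. For a chamber $w$, let $S(w)$ be the set of hyperplanes that separate $w$ from $e$. The \emph{weak order} $W$ orders the chambers by inclusion of these sets, and it is a lattice~\cite{bjorner90}. Its cover relations, or \emph{edges}, are the pairs of adjacent chambers, and we say that an edge \emph{lies on} the hyperplane between them.

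Let $\equiv$ be a lattice congruence on $W$, and write $[w]$ for the class of $w$. An edge is \emph{contracted} if its ends are equivalent. The edges of the cover graph of the quotient are the images of the uncontracted edges of $W$, and each of them lies on a well-defined hyperplane by Lemma~\ref{lem:hyperplane}. The congruence is \emph{essential} if no edge on a simple hyperplane is contracted.

From now on, and until Section~\ref{sec:proof}, we assume that $n\geq4$ and that $\equiv$ is essential.

\section{Columns and Cuts}

Let $W'$ be the weak order of the same type on the coordinates $x_1,\ldots,x_{n-1}$, and let $\eta\colon W\to W'$ forget $x_n$. We identify $u\in W'$ with the chamber in $\eta^{-1}(u)$ in which $x_n$ is largest, so that $W'$ is a lower interval of $W$. Let $L\defs W/{\equiv}$ and $L'\defs W'/{\equiv}$, and let $G$ and $G'$ be their cover graphs. Unless stated otherwise, labels now have absolute value less than $n$.

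The fiber $P_u\defs\eta^{-1}(u)$ is the interval $[u,u\vee z]$, where $z\in\eta^{-1}(e)$ is the chamber in which $x_n$ is smallest. We move through $P_u$ by decreasing $x_n$, and we call an edge on $H_{j,n}$ a \emph{$j$-edge}.

In type $A$, the fiber $P_u$ is a chain with one $j$-edge for each label $j$. In type $D$, let $m>0$ be the \emph{middle index} of $u$, for which $|x_m|$ is smallest. Since $x_m$ takes both signs on $u$, the hyperplanes $H_{m,n}$ and $H_{-m,n}$ can be crossed in either order. Hence $P_u$ is a chain except for one square, which consists of two opposite $m$-edges and two opposite $(-m)$-edges. Let $C_u\subseteq P_u$ be the maximal chain obtained for $x_m>0$. In type $A$, let $C_u\defs P_u$.

\begin{lemma}\label{lem:columns}
The sets $F_U\defs\{[w]\mid\eta(w)\in U\}$ for $U\in L'$ partition $L$. For every $u\in U$, the set $F_U$ is the image of $P_u$ in $L$.
\end{lemma}
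\begin{proof}
The map $\eta$ is the meet with the greatest element of $W'$. Thus $w\equiv w'$ implies $\eta(w)\equiv\eta(w')$, which gives the first claim. If $\eta(w)\equiv u$, then
\[
w=\bigl(w\vee\eta(w)\bigr)\wedge\bigl(\eta(w)\vee z\bigr)\equiv(w\vee u)\wedge(u\vee z)\in P_u.\qedhere
\]
\end{proof}

We call $F_U$ the \emph{column} of $U$.

\begin{definition}
A label $j$ is a \emph{cut} of $u\in W'$ if the $j$-edges of $P_u$ are uncontracted. We denote the set of cuts by $K(u)$.
\end{definition}

The two $j$-edges for $j=\pm m$ are contracted simultaneously by Lemma~\ref{lem:polygons}, so there is no ambiguity. The cuts are the labels of the edges of $F_U$. They therefore depend only on $U$, and we also write $K(U)$. Since $\equiv$ is essential, $n-1$ is always a cut.

If both $m$ and $-m$ are cuts, then the square of $P_u$ survives as a $4$-cycle of $F_U$, the \emph{diamond} of $U$. Otherwise $F_U$ is a path. The \emph{main path} of $U$ is the image of $C_u$. It has exactly one $j$-edge for each $j\in K(U)$, the \emph{main $j$-edge} of $U$. Its \emph{first} vertex is $[u]$, and its \emph{last} vertex is $[u\vee z]$.

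The main path covers the whole column if there is no diamond. In a diamond it uses an $m$-edge $t_Uv_U$ followed by a $(-m)$-edge $v_Ub_U$. It misses only the \emph{omitted vertex} $o_U$, which is adjacent to $t_U$ and $b_U$. In particular, the main path does not depend on the choice of $u\in U$.

\begin{lemma}\label{lem:wall}
Let $u\in U$ and $u'\in U'$ be chambers of $W'$ that are adjacent across $H_{k,l}$.
\begin{enumerate}[(i)]
\item The sets $K(u)$ and $K(u')$ differ at most in the labels $k$ and $-l$.
\item If $k\in K(u)$, then $l\in K(u)$ and $U\neq U'$. Likewise, if $-l\in K(u)$, then $-k\in K(u)$ and $U\neq U'$.
\item Let $U\neq U'$. The first vertices of the two main paths are adjacent in $G$, and so are the last vertices. If $j\in K(U)$ is not involved in $H_{k,l}$, then the main $j$-edges of $U$ and $U'$ are opposite sides of a $4$-cycle of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
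Let $p\in\RR^{n-1}$ be a generic point of the common wall of $u$ and $u'$.

Suppose that $j$ is not involved in $H_{k,l}$. Only $H_{k,l}$ and $H_{j,n}$ pass through the point $(p,p_j)$. The chambers around it form a square with a $j$-edge of $P_u$ opposite to a $j$-edge of $P_{u'}$. If $|j|$ is the middle index of one of $u,u'$, then it is the middle index of both, and we may choose $p_{|j|}>0$. Thus we may always assume that these edges belong to $C_u$ and $C_{u'}$. Lemma~\ref{lem:polygons} gives (i) for this label, and the square gives the last claim of (iii). The first claim of (iii) follows by taking $x_n$ very large or very small.

The chambers around $(p,p_k)$ form a hexagon on the hyperplanes $H_{k,l}$, $H_{l,n}$ and $H_{k,n}$. It contains a $k$-edge and an $l$-edge of each of $P_u$ and $P_{u'}$. By Lemma~\ref{lem:polygons}, the two $l$-edges are contracted simultaneously. If a $k$-edge is uncontracted, then so are the $l$-edges and the edges on $H_{k,l}$, and hence also $uu'$ by Lemma~\ref{lem:parabolic}. The same argument applies to the other name $H_{-l,-k}$ of the hyperplane. This completes the proof of (i) and (ii).
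\end{proof}

The \emph{pattern} of a label $k$ in $u$ records the signs of $x_l-x_k$ for all labels $l>k$ with $l\neq-k$.

\begin{corollary}\label{cor:patterns}
Let $u\in W'$.
\begin{enumerate}[(i)]
\item Whether $k$ is a cut of $u$ depends only on the pattern of $k$ in $u$.
\item Suppose that $u$ has walls on $H_{-1,2},H_{1,2},H_{2,3},\ldots,H_{r-1,r}$. Then the cuts of absolute value at most $r$ are closed upward in the partial order
\[
-r<\cdots<-2<\{-1,1\}<2<\cdots<r.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
The chambers with a given pattern fill a convex cone. They are thus connected by walls that do not lie on any $H_{k,l}$ with $l>k$, and (i) follows from Lemma~\ref{lem:wall}(i). Part (ii) follows from Lemma~\ref{lem:wall}(ii), since every cover relation in the displayed order is a name of one of the listed hyperplanes.
\end{proof}

Note that (ii) applies with $r=n-1$ to the base chamber $e$ of $W'$ and to its negative $-e$.

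\section{Families of Diamonds}

This section concerns type $D$ only. Suppose that $U$ has a diamond, and let $m$ be the middle index of $u\in U$. Let $R$ be the set of chambers of $W'$ obtained from $u$ by reordering the $n-2$ labels $k$ with $x_k>|x_m|$. This is a coset of a parabolic subgroup, and hence an interval isomorphic to the weak order of type $A_{n-3}$. We call its image $Q\subseteq L'$ the \emph{family} of $U$.

\begin{lemma}\label{lem:families}
The set $R$ is a union of classes, each of which has a diamond with middle index $m$. In particular, the families partition the elements of $L'$ that have a diamond. An edge $VV'$ of $G'$ with $V\in Q$ stays in $Q$ if and only if its hyperplane does not involve $m$. In this case,
\[
t_Vt_{V'},\quad v_Vv_{V'},\quad b_Vb_{V'},\quad o_Vo_{V'}
\]
are edges of $G$.
\end{lemma}
\begin{proof}
A wall of a chamber in $R$ leads out of $R$ precisely when its hyperplane involves $m$. By Lemma~\ref{lem:wall}(i), both $m$ and $-m$ are cuts throughout $R$. By Lemma~\ref{lem:wall}(ii), no edge leaving $R$ is contracted. Since classes are connected, $R$ is a union of classes. Finally, the squares in the proof of Lemma~\ref{lem:wall} exist for $j=\pm m$ and both signs of $p_m$, and they provide the four edges.
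\end{proof}

By this lemma, if a label is not involved in the hyperplane of an edge $VV'$, then it belongs to a diamond of $V$ if and only if it belongs to a diamond of $V'$.

\begin{example}
For the trivial congruence in type $D_4$, the graph $G'$ has $24$ vertices. Every column consists of a main path with seven vertices and one omitted vertex. There are twelve families, each of which is an edge of $G'$.
\end{example}

\begin{proposition}\label{prop:singletons}
If $n\geq5$, then every family has at least two elements. If $n=4$, then the same holds after applying a suitable automorphism of the Coxeter diagram to $\equiv$.
\end{proposition}
\begin{proof}
Suppose that $R$ is a single class. Let $p<q$ be two of the reordered labels, and let $\mu\in\{m,-m\}$. Consider the hexagon of $W'$ around a generic point in the closure of $R$ with $x_p=x_q=x_\mu>0$. It has a contracted edge on $H_{p,q}$ inside $R$. The two neighboring edges lie on the other two hyperplanes and leave $R$, so they are uncontracted. By Lemma~\ref{lem:polygons}, this forces $p<\mu<q$. Hence
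\[
p<-m<m<q
\]
for any two reordered labels $p<q$. This is impossible if there are three such labels, which proves the claim for $n\geq5$.

Let $n=4$. Then $m=1$, and $(p,q)$ is $(-2,3)$ or $(-3,2)$. The simple roots are the central root $\gamma=x_3-x_2$ and the three leaves
\[
a=x_4-x_3,\qquad b=x_2-x_1,\qquad c=x_2+x_1.
\]
For distinct leaves $f,g$ and a sign $\varepsilon$, let
\[
\Sigma^\varepsilon_{fg}\defs\{f+\gamma+g=0,\ \varepsilon f>0,\ \varepsilon g>0\}.
\]
This is a single wall of the parabolic subarrangement generated by $f,\gamma,g$. By Lemma~\ref{lem:parabolic}, the edges of $W$ that cross it are either all contracted or all uncontracted.

Let $\varepsilon$ be the sign of $x_2$ on $R$, so that $x_3$ has the opposite sign. The $1$-edges of the diamond cross $\Sigma^\varepsilon_{ab}$, the $(-1)$-edges cross $\Sigma^\varepsilon_{ac}$, and the contracted edge in $R$ crosses $\Sigma^\varepsilon_{bc}$. Thus, among the three sets with sign $\varepsilon$, exactly the one that does not use $a$ is contracted. For each sign, at most one leaf has this property. Hence some leaf has it for neither sign, and we apply an automorphism that sends this leaf to $a$.
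\end{proof}

\part{Lifting Hamiltonian Cycles}\label{part:lifting}

In this part, we lift a Hamiltonian cycle of $G'$ to $G$. We first do this under each of four hypotheses on the columns, and we then show that one of them always holds.

\section{Local Modifications}

In this section and the next we assume the following.
\begin{itemize}
\item[(H)] The graph $G'$ has a Hamiltonian cycle, and the cover graph of every family is a single edge or has a Hamiltonian cycle.
\end{itemize}
For every family $Q$ and any prescribed $V\in Q$, there is then a Hamiltonian path of $Q$ from $V$ to a neighbor $V'$ of $V$. We fix one such path for each family and call $V,V'$ its \emph{terminals}. By Lemma~\ref{lem:families} it yields a path $\Pi_Q$ in $G$ from $o_V$ to $o_{V'}$ through exactly the omitted vertices of $Q$.

A \emph{cycle system} is a set of vertex-disjoint cycles in $G$. Let $UU'$ be an edge of $G'$ whose hyperplane does not involve $j\in K(U)$. The $4$-cycle of Lemma~\ref{lem:wall}(iii) can be used in two ways.
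\begin{itemize}
\item Suppose that the system contains the main $j$-edge of $U'$ and avoids both ends of the main $j$-edge of $U$. We \emph{insert} the latter edge into the \emph{host} $U'$ by replacing the former with the other three sides of the $4$-cycle.
\item Suppose that the two main $j$-edges belong to different cycles of the system. We \emph{merge} these cycles by replacing the two edges with the other two sides.
\end{itemize}

The third modification takes care of the omitted vertices.

\begin{construction}\label{constr:splice}
Let $Q$ be a family with terminals $V,V'$. Suppose that a cycle system avoids $\Pi_Q$ and contains the paths $t_Vv_Vb_V$ and $t_{V'}v_{V'}b_{V'}$. Orient its cycles arbitrarily, and let $y$ and $y'$ be the predecessors of $v_V$ and $v_{V'}$. We \emph{splice} $Q$ by deleting the edges $yv_V$ and $y'v_{V'}$, and adding the edge $v_Vv_{V'}$ and the path $y,\Pi_Q,y'$.
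\end{construction}

The new edges exist, because $o_V$ is adjacent to both $t_V$ and $b_V$, and likewise for $V'$. If $v_V$ and $v_{V'}$ were on different cycles, then these are joined into one. If they were on the same cycle, then the deletion leaves one path from $v_V$ to $y'$ and one from $v_{V'}$ to $y$, and the new edges again produce a single cycle.

\begin{definition}
A cut $j$ of $U$ is \emph{blocked} if it is involved in the hyperplane of every edge of $G'$ at $U$.
\end{definition}

\begin{construction}\label{constr:completion}
Let $O\in L'$. Suppose that a cycle system contains the main path of every $U\neq O$ and covers no further vertices, except possibly one end of the main path of $O$. Let $M$ be a set of disjoint main edges of $O$ that covers exactly the remaining vertices of this path, and suppose that no label in $M$ is blocked.

If $O$ has a diamond, then we choose $O$ as a terminal of its family $Q$, and we denote the other terminal by $O'$. We proceed in three steps.
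\begin{enumerate}[(1)]
\item We insert each edge of $M$ into some host. If $O$ has a diamond, then exactly one edge of $M$ contains $v_O$, and we use $O'$ as its host.
\item If $O$ has a diamond, then the system now contains $t_Ot_{O'}$ or $b_Ob_{O'}$. We replace this edge with the path between its ends that runs through $\Pi_Q$.
\item We splice every family that does not contain $O$.
\end{enumerate}
\end{construction}

The insertions do not interfere with each other, because they have different labels. By Lemma~\ref{lem:families}, they remove no diamond edge outside the family of $O$, so that Step~(3) is possible. The resulting system covers all vertices of $G$, and its cycles arise from the old ones by enlarging and joining them. A column other than that of $O$ loses a main edge only in the following two cases:
\begin{itemize}
\item the host of the $j$-edge of $M$ loses its main $j$-edge;
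\item each terminal of a spliced family loses one of its two main diamond edges.
\end{itemize}

\section{Four Ways to Lift a Cycle}

\begin{definition}
An element $O\in L'$ is \emph{good} if $|K(O)|$ is even and at most one of its cuts is blocked.
\end{definition}

\begin{proposition}\label{prop:lifting}
Assume \textup{(H)}. The graph $G$ has a Hamiltonian cycle in each of the following cases.
\begin{enumerate}[(a)]
\item The cardinality of $L'$ is even.
\item We have $K(U)=\{n-1\}$ for all $U\in L'$.
\item Some element of $L'$ is good.
\item The labels $n-1,n-2,n-3$ are cuts of all $U\in L'$, and $n\geq5$ if the type is $D$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a Hamiltonian cycle $B$ of $G'$.

(a) We follow $B$ and traverse the main paths alternately forward and backward. By Lemma~\ref{lem:wall}(iii) this gives a cycle. We then splice all families.

(b) Every column is an edge. We follow a Hamiltonian path of $G'$ along the first vertices and return along the last vertices.

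In the remaining cases we may assume that $|L'|$ is odd.

(c) Let $O$ be good, and write $B=(O,U_1,\ldots,U_r)$, where $r$ is even. The main path of $O$ has an even number of edges. Those in odd positions cover all its vertices but the last, and those in even positions cover all but the first. One of these two sets has no blocked label, and we call it $M$.

We start at the end of the main path of $O$ that is missed by $M$, move to the corresponding end for $U_1$, and traverse the main paths of $U_1,\ldots,U_r$ in alternating directions. Since $r$ is even, we finish next to our starting point. Construction~\ref{constr:completion} turns this cycle into a Hamiltonian cycle.

(d) Let $O=[e]$. All walls of $e$ lie on simple hyperplanes, so $O=\{e\}$, and $O$ has exactly one neighbor across each simple hyperplane of $W'$. In type $D$ no label is involved in both $H_{1,2}$ and $H_{n-2,n-1}$, and in type $A$ at most one is. Thus $O$ is good if $|K(O)|$ is even, and by (c) we may assume that $|K(O)|$ is odd.

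Let $M$ be the set of edges in odd positions of the main path of $O$. It covers this path. The labels occur in decreasing order, so $n-2$ has position $2$. If $-(n-1)$ is a cut, then all labels are cuts by Corollary~\ref{cor:patterns}(ii), and $-(n-1)$ has position $2n-2$. Hence neither $n-2$ nor $-(n-1)$ occurs in $M$.

Write $B=(O,U_1,\ldots,U_r)$. For each $i$, the main paths of $U_{2i-1}$ and $U_{2i}$ form a cycle, together with the edges between their first and between their last vertices. We apply Construction~\ref{constr:completion} to this system of $r/2$ cycles. Let $N$ be the neighbor of $O$ across $H_{n-2,n-1}$. We choose the hosts as follows.
\begin{itemize}
\item The label $n-1$ goes to one of $U_1,U_r$ that is different from $N$.
\item The label $-(n-2)$, if it occurs, goes to the neighbor across $H_{1,2}$.
\item A diamond edge, which has label $\pm1$, goes to the terminal $O'$.
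\item All other labels have absolute value at most $n-3$, and they go to $N$.
\end{itemize}
In each case the label is not involved in the relevant hyperplane.

We obtain a system that covers all vertices of $G$, in which the columns of $U_{2i-1}$ and $U_{2i}$ lie on a common cycle. Every cycle contains such a pair. We now go through the \emph{links} $UU'=U_{2i}U_{2i+1}$, and merge whenever the two columns lie on different cycles. The links are pairwise disjoint, so no merge removes an edge that is needed for another one. It therefore suffices to find, for each such link, a cut $j$ that is not involved in its hyperplane and whose main edges in $U$ and $U'$ are still present.

Suppose first that the link contains $N$. The chamber of $N$ adjacent to $e$ has $x_{n-2}>x_{n-1}>x_{n-3}$. One of its walls lies on $H_{n-3,n-1}$, and the corresponding edge is uncontracted by Lemma~\ref{lem:wall}(ii), because $n-3$ is a cut. Its other walls lie on simple hyperplanes. Hence $N$ consists of this chamber only, and the only edge at $N$ whose hyperplane involves $n-2$ leads to $O$. We take $j=n-2$. This label does not occur in $M$, and it does not belong to a diamond of $N$, nor therefore to one at the other end of the link. Both main $j$-edges are thus present.

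Suppose now that the link does not contain $N$. Choose $j\in\{n-1,n-2,n-3\}$ that is not involved in its hyperplane. Since $U_1$ and $U_r$ belong to no link, the insertions have removed from $U$ and $U'$ at most edges with label $-(n-2)$ and diamond edges in the family of $O$. Recall that $j\geq2$ in type $D$. If $j$ does not belong to a diamond of $U$, then both main $j$-edges are present.

Otherwise $U$ and $U'$ lie in a common family with middle index $j$, which does not contain $O$. They are not both terminals, since splicing would have put them on the same cycle. Hence at most one of their four main diamond edges is missing, and we can merge using $j$ or $-j$.

After the last link, a single cycle remains.
\end{proof}

\section{Finding a Good Element}

We now show that the cases of Proposition~\ref{prop:lifting} are exhaustive. We begin with two criteria.

\begin{lemma}\label{lem:good}
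Suppose that $|K(U)|$ is even, and that $U$ has an edge on a hyperplane $H_{k,l}$ such that $K(U)$ contains at most one of $\pm k$ and at most one of $\pm l$. Then $U$ is good.
\end{lemma}
\begin{proof}
Every blocked cut is one of $\pm k,\pm l$. If two cuts were blocked, then every edge at $U$ would involve both $k$ and $l$. Since $n\geq4$, there is an index $1\leq i<n$ different from $|k|$ and $|l|$. Take a generic point of a chamber in $U$ and let $x_i$ run through $\RR$. Every hyperplane that we cross involves $i$, so we never leave $U$. But we cross a simple hyperplane, and $\equiv$ is essential. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:toggle}
Let $u,u'\in W'$ be adjacent across $H_{k,l}$. Suppose that $k$ is a cut of exactly one of them, and that $-k$ is not a cut of $u$. Then $[u]$ or $[u']$ is good.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:wall}, the classes $[u]$ and $[u']$ are distinct, and neither $-k$ nor $-l$ is a cut of either. Their sets of cuts thus differ exactly in $k$. One of these sets has even cardinality, and Lemma~\ref{lem:good} applies.
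\end{proof}

\begin{lemma}\label{lem:partial}
Let $k\geq1$ in type $A$, and let $k\geq2$ in type $D$. If $k$ is a cut of some but not all chambers of $W'$, then $L'$ has a good element.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:patterns}(i), there are two patterns of $k$ that differ only in the sign of one $x_l-x_k$, such that $k$ is a cut for the second but not for the first. Choose a generic point in which
\[
|x_1|<\cdots<|x_k|<|x_l|<|x_i|\quad\text{for all }i>k\text{ with }i\neq l.
\]
Give each $x_i$ with $i>k$ the sign that $x_i-x_k$ has in the first pattern, and give $x_1,\ldots,x_k$ the sign of $x_l$. In the chamber $u$ of this point, $k$ has the first pattern, so it is not a cut. By Corollary~\ref{cor:patterns}(ii), neither is $-k$. Moreover, $u$ has a wall on $H_{k,l}$, and crossing it produces the second pattern. We conclude with Lemma~\ref{lem:toggle}.
\end{proof}

\begin{lemma}\label{lem:second_cut}
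If $n-2$ is not a cut of all chambers of $W'$, then case \textup{(b)} or \textup{(c)} of Proposition~\ref{prop:lifting} holds.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:partial} we may assume that $n-2$ is never a cut. Then $K(e)=\{n-1\}$ by Corollary~\ref{cor:patterns}(ii). If (b) fails, then there are adjacent chambers $u,u'$ with $K(u)=\{n-1\}$ and some $k\in K(u')\setminus K(u)$. By Lemma~\ref{lem:wall}(i), their common wall lies on $H_{k,l}$ for some $l>k$. By Lemma~\ref{lem:wall}(i) and~(ii), the label $l$ is a cut of both, so $l=n-1$. Hence $-k\neq n-1$, and Lemma~\ref{lem:toggle} applies.
\end{proof}

\begin{proposition}\label{prop:exhaustive}
In type $A$, and in type $D$ with $n\geq5$, one of the cases \textup{(b)}, \textup{(c)}, \textup{(d)} of Proposition~\ref{prop:lifting} holds.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:partial} and~\ref{lem:second_cut}, we may assume that $n-2$ is always a cut, and that $n-3$ is either always or never a cut. The first alternative is (d). In the second, $K(e)=\{n-1,n-2\}$ by Corollary~\ref{cor:patterns}(ii). Then $[e]$ is good by Lemma~\ref{lem:good}, applied to its edge on $H_{n-2,n-1}$.
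\end{proof}

It remains to consider type $D_4$, where we use triality once more.

\begin{proposition}\label{prop:d4}
In type $D_4$, after applying a suitable automorphism of the Coxeter diagram to $\equiv$, every family has at least two elements, and one of the cases \textup{(a)}, \textup{(b)}, \textup{(c)} of Proposition~\ref{prop:lifting} holds.
\end{proposition}
\begin{proof}
Deleting a leaf of the diagram gives a parabolic subgroup of type $A_3$. If $\equiv$ is trivial on one of these three subgroups, then we make it $W'$. In this case $|L'|=24$, and every family has two elements.

Otherwise we choose the automorphism according to Proposition~\ref{prop:singletons}. By Lemma~\ref{lem:highest}, each of the three subgroups has a contracted edge on the hyperplane of its highest root. These hyperplanes are $H_{1,4}$, $H_{-1,4}$ and $H_{-2,3}$. Thus each of the labels $1$ and $-1$ fails to be a cut somewhere, and $W'$ has a contracted edge on $H_{-2,3}$.

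By Lemma~\ref{lem:second_cut} we may assume that $2$ and $3$ are always cuts. Suppose that no element of $L'$ is good.

We first claim that $1$ and $-1$ are cuts of both $e$ and $-e$. Let $\varepsilon$ be a sign. If neither is a cut of $\varepsilon e$, then $K(\varepsilon e)=\{2,3\}$ by Corollary~\ref{cor:patterns}(ii). Then $[\varepsilon e]$ is good by Lemma~\ref{lem:good}, applied to $H_{2,3}$.

Now suppose that $k\in\{1,-1\}$ is a cut of $\varepsilon e$, while $-k$ is not. Since $k$ is not always a cut, there are two patterns of $k$, for exactly one of which it is a cut, that differ in the sign of $x_l-x_k$ and agree in the sign of $x_{l'}-x_k$. Here $\{l,l'\}=\{2,3\}$. Choose a generic point with $x_k=x_l=\varepsilon$ such that $\varepsilon x_{l'}>-1$ and $x_{l'}-x_k$ has this common sign. This point lies on a wall on $H_{k,l}$, and the two adjacent chambers realize the two patterns of $k$. In both of them, $x_2-x_{-k}$ and $x_3-x_{-k}$ have sign $\varepsilon$. Thus $-k$ has the same pattern as in $\varepsilon e$, and it is not a cut. Lemma~\ref{lem:toggle} yields a good element. This contradiction proves the claim.

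Next, let $uu'$ be a contracted edge of $W'$ on $H_{-2,3}$. By Lemma~\ref{lem:wall}(ii), neither $-2$ nor $-3$ is a cut of $u$ or $u'$. On their common wall we have $x_3=-x_2$, and there are two cases.

(i) If $|x_1|>|x_2|$ on this wall, then one of the labels $\pm1$ has in $u$ its pattern from $e$, and the other has its pattern from $-e$. By the claim, $K(u)=\{3,2,1,-1\}$. The middle index of $u$ is $2$ or $3$, and $u$ has a wall on the simple hyperplane $H_{2,3}$. Hence $[u]$ is good by Lemma~\ref{lem:good}.

(ii) If $|x_1|<|x_2|$ on this wall, then let $\varepsilon$ be the sign of $x_2$. In one of $u,u'$, the differences $x_{-1}-x_{-2}$, $x_1-x_{-2}$ and $x_3-x_{-2}$ all have sign $\varepsilon$. This is the pattern of $-2$ in $\varepsilon e$, so $-2$ is not a cut of $\varepsilon e$. By the claim and Corollary~\ref{cor:patterns}(ii), we have $K(\varepsilon e)=\{3,2,1,-1\}$. Hence $[\varepsilon e]$ is good by Lemma~\ref{lem:good}, applied to $H_{2,3}$.

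Both cases contradict our assumption, so (c) holds.
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We use induction on the rank. Rank at most one is trivial.

If $W$ is reducible, then every quotient is a direct product of quotients of smaller rank, and its cover graph is the Cartesian product of theirs. The product of two edges is a $4$-cycle, and the product of a cycle with a path is Hamiltonian. The claim therefore follows by induction. If the congruence is not essential, then Lemma~\ref{lem:inessential} identifies the quotient with a quotient of a proper parabolic subgroup. Its components are again of type $A$ or $D$, and the claim follows by induction.

We may thus assume that $W$ is irreducible and that the congruence is essential. In type $A_2$ the cover graph is a cycle of length $4$, $5$ or $6$. Since $D_3=A_3$, we are left with the types $A_{n-1}$ and $D_n$ for $n\geq4$. In type $D_4$ we first apply the automorphism of Proposition~\ref{prop:d4}, which does not change the isomorphism type of the quotient.

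The restriction of the congruence to $W'$ is essential, and $W'$ has rank at least two. Hence $L'$ has at least three elements, and $G'$ is Hamiltonian by induction. Every family is a quotient of the weak order of type $A_{n-3}$, and it has at least two elements by Propositions~\ref{prop:singletons} and~\ref{prop:d4}. By induction, (H) holds. Propositions~\ref{prop:exhaustive} and~\ref{prop:d4} show that one of the cases of Proposition~\ref{prop:lifting} applies, so $G$ is Hamiltonian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type_d}]
This is a special case of Theorem~\ref{thm:general}, where $D_2=A_1\times A_1$ and $D_3=A_3$.
\end{proof}

\section*{Discussion}

We close with an application and with some limits of our method.

\medskip
\noindent
{\bf Torsion classes.}
The lattice of torsion classes of a preprojective algebra of Dynkin type is the weak order on the Weyl group~\cite{mizuno14}, and passing to a quotient algebra gives a lattice quotient~\cite{demonet23}. By Theorem~\ref{thm:type_d}, for every quotient of a preprojective algebra of type $D$ with at least three torsion classes, the torsion classes can be listed cyclically so that consecutive ones form a cover relation.

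\medskip
\noindent
{\bf Other types.}
We have only treated the types $A$ and $D$. In the types $E_6$ and $E_7$ the natural fibers have $27$ and $56$ elements and contain many overlapping squares. Splicing them would require Hamiltonian cycles through many prescribed edges in the families, which our induction does not provide.

\medskip
\noindent
{\bf Efficient generation.}
Our proof is constructive, but it inspects the whole cycle of $G'$. It would be interesting to traverse a Hamiltonian cycle in type $D$ by a local rule, as is possible for the paths in~\cite{hartung22,hoang21}.

\appendix
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\section{Lattice-Theoretic Background}\label{sec:background}

This appendix contains standard material; see~\cite{reading04,reading16}. We include the short proofs for convenience.

\subsection{Quotients}

The classes of a congruence on a finite lattice are intervals. The image of an interval is an interval, namely its quotient by the restricted congruence. The cover relations of the quotient are exactly the images of the uncontracted cover relations. Every congruence on a direct product of two lattices is a product of congruences on the factors.

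\begin{lemma}\label{lem:hyperplane}
All uncontracted edges of $W$ with the same image in $W/{\equiv}$ lie on the same hyperplane.
\end{lemma}
\begin{proof}
Let $w\lessdot w'$ be an uncontracted edge on $H$. Let $x$ be the greatest element of $[w]$, and let $y$ be the least element of $[w']$. Then $y\not\leq x$, while $S(y)\subseteq S(w)\cup\{H\}\subseteq S(x)\cup\{H\}$. Hence $S(y)\setminus S(x)=\{H\}$.
\end{proof}

\subsection{Polygons}

The chambers around a face of codimension two form an interval of $W$. In types $A$ and $D$, this is a square or a hexagon. In the second case the hyperplanes are $H_{j,k}$, $H_{k,l}$ and $H_{j,l}$ for some labels $j<k<l$, and the two edges at the least element lie on $H_{j,k}$ and $H_{k,l}$. Opposite edges lie on the same hyperplane.

\begin{lemma}\label{lem:polygons}
In a square, opposite edges are contracted simultaneously. In a hexagon, the two edges on $H_{j,k}$ are contracted simultaneously, and so are the two edges on $H_{k,l}$. If one of these four edges is contracted, then both edges on $H_{j,l}$ are contracted.
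\end{lemma}
\begin{proof}
Write the hexagon as $0<p<p'<1$ and $0<q<q'<1$. If $0\equiv p$, then joining with $q$ gives $q\equiv1$, and then meeting with $p'$ gives $0\equiv p'$. Conversely, if $q'\equiv1$, then meeting with $p$ gives $0\equiv p$. The remaining claims are symmetric, and the square is treated in the same way.
\end{proof}

\subsection{Parabolic Subgroups}

A set $J$ of simple hyperplanes generates a parabolic subarrangement. Its weak order $W_J$ is a lower interval of $W$, whose greatest element we denote by $w_J$. The chamber of the subarrangement that contains $w$ is $\eta_J(w)=w\wedge w_J$.

\begin{lemma}\label{lem:parabolic}
An edge $w\lessdot w'$ on a hyperplane of the subarrangement is contracted if and only if $\eta_J(w)\lessdot\eta_J(w')$ is contracted.
\end{lemma}
\begin{proof}
We have $w\vee\eta_J(w')=w'$ and $w\wedge\eta_J(w')=\eta_J(w)$.
\end{proof}

\begin{lemma}\label{lem:inessential}
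If an edge on a simple hyperplane $H$ is contracted, and $J$ consists of the other simple hyperplanes, then $W/{\equiv}$ is isomorphic to $W_J/{\equiv}$.
\end{lemma}
\begin{proof}
Let $s$ be the neighbor of $e$ across $H$. By Lemma~\ref{lem:parabolic} we have $e\equiv s$. The greatest element of $W$ is $s\vee w_J$, so it is equivalent to $w_J$. Hence $w\equiv w\wedge w_J\in W_J$ for all $w$.
\end{proof}

\begin{lemma}\label{lem:highest}
Every nontrivial essential congruence in type $A_3$ contracts an edge on $H_{1,4}$, the hyperplane of the highest root.
\end{lemma}
\begin{proof}
Some edge on $H_{1,3}$, $H_{2,4}$ or $H_{1,4}$ is contracted. Suppose that it lies on $H_{1,3}$. By Lemma~\ref{lem:parabolic}, we may move $x_4$ freely and still cross a contracted edge. Moving it next to $x_1=x_3$, we find such an edge in a hexagon on $H_{1,3}$, $H_{3,4}$ and $H_{1,4}$, and Lemma~\ref{lem:polygons} applies. The case of $H_{2,4}$ is symmetric.
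\end{proof}

\end{document}
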